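\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\NM}{\mathbb{N}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\alg}{\mathfrak{g}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\half}{\frac12}
\newcommand{\ad}{\operatorname{ad}}

\title{A sharp abstract KAM theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an abstract KAM theorem for group actions under Bruno's condition
alone, with a formula for the loss of analyticity. Both the condition and
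the formula are shown to be optimal. The result is applied to
Kolmogorov's invariant tori.
\end{abstract}

\maketitle

\section*{Introduction}

In Kolmogorov's construction of invariant tori, each change of variables
squares the error and uses up part of the domain of
analyticity~\cite{Kolmogorov}. Arnold added a cutoff, so that the $n$-th
linearised equation is solved only for the harmonics of degree less than
about $2^n$~\cite{Arnold}. The small denominators are then summarised by
the norms $p_n$ of the approximate inverses. The natural assumption on
these norms is Bruno's condition~\cite{Bruno}:
$$\sum_{n\geq0}2^{-n}\log^+p_n<+\infty .$$

The abstract study of such iterations began with the implicit function
theorems of Moser, Zehnder and Hamilton~\cite{Hamilton,Moser,Zehnder}.
Garay formulated it for group actions on directed systems of Banach
spaces, which he called Arnold spaces~\cite{Garay}. His abstract KAM
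theorem applies to perturbations vanishing to a high order, and holds on a
domain of unspecified size. The theory was then developed by Garay and van
Straten~\cite{Functors,Versal,Fixed}. In~\cite{Fixed}, they distinguish
two cases. If each step raises the order of vanishing of the error, they
obtain convergence under Bruno's condition. In the KAM case proper, the
low harmonics come back at each step, and their fixed point theorem has a
further hypothesis. For a cutoff of norm one, it reads
$2^{-n}\log p_n=o(n^{-2-\eta})$ for some $\eta>0$.

More is known for particular problems. R\"ussmann and P\"oschel bound the
loss of analyticity by a multiple of the tail of Bruno's
integral~\cite{KAMR,Russmann}, and a recent bound in terms of best
approximations is given in~\cite{CLGMM}. The correct coefficient in front
of Bruno's sum was found for Siegel discs by Yoccoz~\cite{Yoccoz} (see
Giorgilli and Marmi~\cite{GM} for higher dimensions), and for the standard
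map by Davie, Berretti and Gentile~\cite{BG,Davie}.

In this paper, we prove an abstract theorem with this degree of precision
(Theorem~\ref{T::KAM}). It covers the KAM case under Bruno's condition
alone, and it says how much of the domain is lost. To describe the answer
in the simplest situation, take a cutoff of norm one, assume that
$p_{n+1}\geq3p_n$ and put
$$\Lambda(\e)=\sum_{n\geq0}\frac{\log^+(\e p_n)}{2^{n+1}} .$$
A perturbation of size $\e$ on the domain of radius $1$ can be brought to
normal form on the domain of radius $e^{-\Lambda(56\e)}$. Conversely, for
every such sequence there is an action for which the radius
$e^{-\Lambda(\e/18)}$ cannot be exceeded (Theorem~\ref{T::optimal}). The
optimal loss is thus determined up to a universal factor in $\e$.

We draw two consequences. The first is that Garay's theorem remains true
when two of its three conditions are deleted, and that the growth
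assumption in the remaining one cannot be weakened
(Theorem~\ref{T::germs} and Corollary~\ref{C::necessary}). The second is a
quantitative form of Kolmogorov's theorem (Theorem~\ref{T::tori}). For
perturbations which are trigonometric polynomials, it gives a radius of
convergence at least $ce^{-2B}$, where $B$ is a Bruno sum. A bound of this
form was proved by Berretti and Gentile for the standard map. I do not
know of an earlier one for general perturbations in arbitrary dimension.

Arnold spaces and the use of products of exponentials are taken
from~\cite{Garay}. Doubling the order of the error, and paying for the
denominators with the Schwarz lemma, is Bruno's method for germs. The
point of this paper is that the method needs no filtration, provided that
the error is estimated at all radii at once.

\section{Group actions and normal forms}

This section explains the method and is not used in the proofs.

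Let a group act linearly on a space $E$, let $a\in E$ and let $F$ be a
subspace. To move a point $a+b$ into $a+F$, one constructs points
$a+\alpha_n+y_n$ of its orbit, with $\alpha_n\in F$ and $y_n\to0$. At the
$n$-th step one solves the {\em homological equation}
$$y_n=u(a+\alpha_n)+\varphi+\gamma ,$$
where $u$ is in the Lie algebra, $\varphi\in F$, and $\gamma$ consists of
high harmonics. Then one applies $e^{-u}$. Let $f_n(s)$ be the norm of
$y_n$ at radius $s$. For a strip, the radius is the exponential of the
width. If we neglect the Cauchy estimates, then
$$f_{n+1}(s)\leq p_nf_n(s)^2+(s/t)^{2^{n+1}}f_n(t),\qquad s\leq t .$$

It is customary to choose radii $s_n$ and to retain only the numbers
$f_n(s_n)$. This forces some regularity on $(p_n)$. For instance, the
proof in~\cite{Garay} replaces $(p_n)$ by a Bruno majorant $(q_n)$ with
$q_{n+1}\leq q_n^2$. Such a majorant need not exist. Take
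$$\log p_n=2^{2^j}/j^2\quad\text{for }2^j\leq n<2^{j+1},\ j\geq1 .$$
This is a Bruno sequence. But $2^{-n}\log q_n$ would be non-increasing,
hence at least $j^{-2}$ for $n\leq2^j$, and its sum would diverge. The
same sequence violates the hypothesis of~\cite{Fixed} quoted above.

We shall retain instead an inequality between functions:
$$f_n(s)\leq\e_n(s/s_n)^{2^n}\quad\text{for all }s\leq s_n .$$
It behaves like an order of vanishing, since squaring doubles the
exponent. Yet it holds at $n=0$ for any small perturbation, as soon as $s$
is confined to a compact interval.

\section{Arnold spaces}

The radius usually serves two purposes: it absorbs the Cauchy estimates
and it makes high harmonics small. We separate them, by letting the
integer index of Garay's spaces become a real parameter. Throughout, $I$
is an interval of $]0,+\infty[$ with a largest element $\tau$.

\begin{definition}
An Arnold space over $I$ is a directed system of Banach spaces $E_{x,s}$,
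$x\in[0,+\infty]$, $s\in I$, with continuous restriction maps
$$r:E_{x,t}\longrightarrow E_{x',s},\qquad x\leq x',\ s\leq t,$$
which have norm at most one when $s=t$.
\end{definition}

We call $x$ the {\em level} and $s$ the {\em radius}. Restriction maps are
often omitted, and $|y|_{x,s}$ is the norm of the restriction of $y$ to
$E_{x,s}$. A {\em subspace} is a family of linear subspaces stable under
restriction. It is {\em closed} if each of them is.

\begin{example}\label{E::discrete}
The spaces of~\cite{Garay}, which we call {\em discrete Arnold spaces},
are systems of Banach spaces $(E_n)_s$, $n\in\NM\cup\{\infty\}$, $0<s<S$.
Their restriction maps increase $n$, decrease $s$ and have norm at most
one. For $\delta>0$ and $(1+\delta)\tau<S$, we get an Arnold space by
putting
$$E_{x,s}=(E_{\lfloor x\rfloor})_{\lambda(x)s},\qquad
\lambda(x)=1+\frac{\delta}{1+x}.$$
On $[n,n+1]$ we have $|\lambda'|\geq\delta(n+2)^{-2}$. So if $I$ is
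compact, a loss $s^{-l}(t-s)^{-k}$ at step $n$ becomes a factor polynomial
in $n$.
\end{example}

\begin{definition}
Let $n\in\NM$, $t\in I$. A $1$-bounded morphism of type $(n,t)$ is a
family of continuous linear maps
$$u:E_{x,s}\longrightarrow E_{x',s},\qquad
n+\tfrac12\leq x<x'\leq n+1,\quad s\in I,\ s\leq t,$$
which commute with restrictions and are such that, for each $s$,
$$N_s(u):=2e\sup_{x<x'}\,(x'-x)\,\|u\|_{E_{x,s}\to E_{x',s}}<+\infty .$$
\end{definition}

The first half of $[n,n+1]$ is reserved for solving the homological
equation. For $A,w\in E_{n+\half,s}$, the equality $u(A)=w$ means that it
holds at every level $x'\in\,]n+\half,n+1]$.

\section{Convergence of infinite products}

The two propositions of this section are versions of those
in~\cite[\S2, \S4]{Garay}, and rest on Ovsyannikov's
argument~\cite{Ovsyannikov}.

\begin{proposition}\label{P::exp}
Let $u$ be $1$-bounded of type $(n,t)$, and assume that $N:=N_s(u)<1$.
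Then the series $e^{-u}$ converges in norm to a map
$E_{n+\half,s}\to E_{n+1,s}$, and $\|e^{-u}-r\|\leq N/(1-N)$. If
$A,y,w\in E_{n+\half,s}$ and $u(A)=w$, then
$$e^{-u}(A+y)=A+y-w+z,\qquad
z=\sum_{j\geq1}\frac{(-u)^j}{j!}\Big(y-\frac{w}{j+1}\Big),$$
$$|z|_{n+1,s}\leq\frac{N}{1-N}\big(|y|_{n+\half,s}+\tfrac12|w|_{n+\half,s}\big).$$
\end{proposition}

\begin{proof}
The power $u^j$ is defined by subdividing $[n+\half,n+1]$ into $j$
intervals. It does not depend on the subdivision, because $u$ commutes
with restrictions. Equal intervals give $\|u^j\|\leq(jN/e)^j\leq j!N^j$,
whence the first assertion. As $u^{j+1}(A)=u^j(w)$, we have
$$e^{-u}A=A-\sum_{j\geq0}\frac{(-u)^jw}{(j+1)!}.$$
Adding $e^{-u}y$ gives the formula for $z$, and the estimate follows.
\end{proof}

\begin{proposition}\label{P::product}
Let $u_n$ be $1$-bounded of type $(n,t_n)$, $t_n\geq s$, and assume that
$\sum_nN_s(u_n)\leq1/4$. Put
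$$g_n=e^{-u_{n-1}}\cdots e^{-u_0}:E_{0,s}\longrightarrow E_{n,s}.$$
Then $(rg_n)$ converges in operator norm to a map
$g:E_{0,s}\to E_{\infty,s}$, and $\|g-r\|\leq1/3$.
\end{proposition}

\begin{proof}
The products $\Pi_n=\prod_{i<n}(1-N_s(u_i))^{-1}$ increase from $1$ and
are at most $4/3$. By Proposition~\ref{P::exp}, we have
$\|g_n\|\leq\Pi_n$ and $\|g_{n+1}-rg_n\|\leq\Pi_{n+1}-\Pi_n$. It remains
to sum over $n$.
\end{proof}

\section{The abstract KAM theorem}

An {\em action} consists of the following data:
\begin{enumerate}[{\rm i)}]
\item an Arnold space $E$ over $I$, a point $a\in E_{0,\tau}$ and a closed
subspace $M$;
\item a subspace $(F_{n,s})_{n\in\NM,\,s\in I}$ of $M$, with seminorms
$[\,\cdot\,]_{n,s}$ which do not increase under restriction;
\item for each $(n,t)$, a set $\alg_{n,t}$ of $1$-bounded morphisms of
type $(n,t)$ which preserve $M$.
\end{enumerate}
We write $F_{\infty,s}$ for the closure in $E_{\infty,s}$ of the union of
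the images of the $F_{n,s}$. We do not assume that $F$ has a complement,
let alone an invariant one. The next definition replaces the
quasi-inverses of~\cite{Garay}. It requires neither linearity nor
continuity.

\begin{definition}\label{D::solvable}
Let $p,c\geq1$ and $\nu>0$. The action is $(p,c,\nu)$-solvable at $(n,t)$
if, for any $y\in M_{n,t}$ and any $\alpha\in F_{n,t}$ with
$[\alpha]_{n,t}\leq1$, there exist $u\in\alg_{n,t}$,
$w\in M_{n+\half,t}$, $\varphi\in F_{n+1,t}$ and $\gamma\in M_{n+1,t}$
such that
$$u(a+\alpha)=w,\qquad y=w+\varphi+\gamma,$$
and such that, for all $s\in I$ with $s\leq t$:
\begin{enumerate}[{\rm a)}]
\item $N_s(u)\leq p\,|y|_{n,s}$ and
$N_s(u)\,|w|_{n+\half,s}\leq p\,|y|_{n,s}^2$;
\item $[\varphi]_{n+1,t}\leq p\,|y|_{n,t}$;
\item $|\gamma|_{n+1,s}\leq c\,(s/t)^\nu\,|y|_{n,t}$.
\end{enumerate}
\end{definition}

Fix sequences $p_n,c_n\geq1$, and cutoffs $\nu_n>0$ tending to infinity
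with
$$\nu_n<\nu_{n+1}\leq2\nu_n .$$
Put $\Gamma_n=c_0\cdots c_{n-1}$, $\Gamma_0=1$. Choose a non-decreasing
positive sequence $(q_n)$ such that
\begin{equation}\label{E::q}
\sum_{n\geq0}\eta_n\leq\frac18,\qquad\eta_n:=\frac{p_n\Gamma_n}{q_n},
\end{equation}
and define the {\em loss}
$$L(\e)=\sum_{n\geq0}\Big(\frac1{\nu_n}-\frac1{\nu_{n+1}}\Big)\log^+(\e q_n).$$

\begin{theorem}\label{T::KAM}
Let $\e>0$ be such that $s_\infty:=\tau e^{-L(\e)}$ belongs to $I$. Assume
that the action is $(p_n,c_n,\nu_{n+1})$-solvable at $(n,t)$ for all
$n\in\NM$ and $t\in[s_\infty,\tau]$. Let $b\in M_{0,\tau}$ satisfy
$$|b|_{0,s}\leq\e\,(s/\tau)^{\nu_0}\quad\text{for all }s\in I .$$
Then there are radii $s_n$, depending on $b$ only through $\e$, which
decrease to $s_\infty$, and elements $u_n\in\alg_{n,s_n}$,
$\alpha_n\in F_{n,s_n}$, $y_n\in M_{n,s_n}$ such that, for all $s\in I$
with $s\leq s_\infty$:
\begin{enumerate}[{\rm i)}]
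\item $g_n(a+b)=a+\alpha_n+y_n$, where
$g_n=e^{-u_{n-1}}\cdots e^{-u_0}$;
\item $N_s(u_n)\leq p_n|y_n|_{n,s}\leq2\eta_n(s/s_\infty)^{\nu_n}$;
\item $(rg_n)$ converges in norm to $g:E_{0,s}\to E_{\infty,s}$, with
$\|g-r\|\leq1/3$, and
$$g(a+b)=a\pmod{F_{\infty,s}} .$$
\end{enumerate}
The morphism $u_n$ may be taken to be any solution given by
Definition~\ref{D::solvable} for $(\alpha_n,y_n)$.
\end{theorem}

Following~\cite{Garay}, we call a sequence {\em tamed} if it satisfies
Bruno's condition. We do not require it to be monotone.

\begin{corollary}\label{C::Bruno}
If $\nu_n=2^n\nu_0$ and if $(p_n)$, $(c_n)$ are tamed, then $(q_n)$ can be
chosen so that $L(\e)$ is finite for all $\e$ and tends to $0$ with $\e$.
\end{corollary}

\begin{proof}
Take $q_n=2^{n+4}\max_{i\leq n}p_i\Gamma_i$. Then \eqref{E::q} holds and
\begin{equation}\label{E::logq}
0\leq\log q_n\leq(n+4)\log2+\sum_{i\leq n}\log p_i+\sum_{i<n}\log c_i .
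\end{equation}
Exchanging summations, we see that $(q_n)$ is tamed. We conclude by
dominated convergence.
\end{proof}

Suppose that $I=[\sigma,\tau]$ and that all restrictions have norm at most
one. Then the hypothesis on $b$ holds with
$\e=(\tau/\sigma)^{\nu_0}|b|_{0,\tau}$. So Corollary~\ref{C::Bruno}
normalises {\em every} small perturbation, on a radius as close to $\tau$
as we wish. This is the KAM case under Bruno's condition. By
Example~\ref{E::discrete}, it includes discrete Arnold spaces with
polynomial losses.

\begin{corollary}\label{C::dyadic}
If $\nu_n=2^n$, $c_n=1$ and $p_{n+1}\geq3p_n$, then for each $\e>0$ the
sequence $(q_n)$ can be chosen so that $L(\e)\leq\Lambda(56\e)$.
\end{corollary}

\begin{proof}
Let $n_0$ be the first index with $28\e p_{n_0}>1$. Put $q_n=1/\e$ for
$n<n_0$ and $q_n=28\cdot2^{n-n_0}p_n$ for $n\geq n_0$. This sequence is
non-decreasing, and $\sum\eta_n\leq(3/2+2)/28=1/8$. Since
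$\sum_{m\geq0}m2^{-m}=\sum_{m\geq0}2^{-m}$, we get
$$L(\e)=\sum_{n\geq n_0}\frac{\log(28\e p_n)+(n-n_0)\log2}{2^{n+1}}
=\sum_{n\geq n_0}\frac{\log(56\e p_n)}{2^{n+1}} .\qedhere$$
\end{proof}

\section{Proof of the abstract KAM theorem}

\subsection*{Choice of the radii}
Put $\ell_n=\log^+(\e q_n)$, $\ell_{-1}=0$, $s_{-1}=\tau$ and
$$s_n=s_{n-1}\exp\Big(-\frac{\ell_n-\ell_{n-1}}{\nu_n}\Big).$$
As $(\ell_n)$ is non-decreasing, $(s_n)$ is non-increasing. Writing
$1/\nu_n=\sum_{m\geq n}(1/\nu_m-1/\nu_{m+1})$ and exchanging summations of
non-negative terms, we find
$$\sum_{n\geq0}\frac{\ell_n-\ell_{n-1}}{\nu_n}=L(\e).$$
So $s_n$ tends to $s_\infty$. Define
$$\e_n=\e\,e^{-\ell_n}\,\Gamma_n\prod_{i<n}(1+4\eta_i).$$
The product is at most $e^{1/2}<2$, and $\e e^{-\ell_n}\leq1/q_n$.
Therefore
\begin{equation}\label{E::small}
p_n\e_n\leq2\eta_n\leq1/4 .
\end{equation}

\subsection*{Initialisation of the induction}
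We construct $\alpha_n\in F_{n,s_n}$ and $y_n\in M_{n,s_n}$ such that
\begin{align}
[\alpha_n]_{n,s_n}&\leq2\sum_{i<n}\eta_i,\label{E::alpha}\\
|y_n|_{n,s}&\leq\e_n(s/s_n)^{\nu_n}\quad\text{for all }s\in I,\ s\leq s_n .
\label{E::y}
\end{align}
Take $\alpha_0=0$ and $y_0=b$. As
$\e(s/\tau)^{\nu_0}=\e_0(s/s_0)^{\nu_0}$, both estimates hold for $n=0$.
Assume that they hold at index $n$.

\subsection*{The iterative process}
By \eqref{E::alpha}, we may apply Definition~\ref{D::solvable} to
$(\alpha_n,y_n)$ with $t=s_n$. Let $u_n,w_n,\varphi_n,\gamma_n$ be the
solution. By a), \eqref{E::small} and \eqref{E::y}, we have for
$s\leq s_n$
\begin{equation}\label{E::u}
N_s(u_n)\leq p_n|y_n|_{n,s}\leq2\eta_n(s/s_n)^{\nu_n}\leq1/4 .
\end{equation}
Proposition~\ref{P::exp} gives
$$e^{-u_n}(a+\alpha_n+y_n)=a+\alpha_n+\varphi_n+\gamma_n+z_n .$$
Here $z_n\in M_{n+1,s_n}$, because $M$ is closed and preserved by $u_n$.
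The restriction of $z_n$ to a smaller radius is given by the same series.
We put
$$\alpha_{n+1}=\alpha_n+\varphi_n,\qquad y_{n+1}=\gamma_n+z_n .$$

\subsection*{Estimate for $\alpha_{n+1}$}
By b) and \eqref{E::u}, we have $[\varphi_n]_{n+1,s_n}\leq2\eta_n$. This
proves \eqref{E::alpha} at index $n+1$.

\subsection*{Estimate for $y_{n+1}$}
Let $s\leq s_n$. The two terms are estimated at different radii. For
$\gamma_n$, we use c) and \eqref{E::y} at the radius $s_n$:
$$|\gamma_n|_{n+1,s}\leq c_n\e_n(s/s_n)^{\nu_{n+1}} .$$
For $z_n$, we use Proposition~\ref{P::exp}, a) and \eqref{E::y} at the
radius $s$ itself:
$$|z_n|_{n+1,s}\leq\tfrac43\cdot\tfrac32\,p_n|y_n|_{n,s}^2
\leq4\eta_n\e_n(s/s_n)^{2\nu_n}.$$
Since $\nu_{n+1}\leq2\nu_n$ and $c_n\geq1$, it follows that
\begin{align*}
|y_{n+1}|_{n+1,s}&\leq c_n(1+4\eta_n)\,\e_n\,(s/s_n)^{\nu_{n+1}}\\
&=\e_{n+1}\,e^{\ell_{n+1}-\ell_n}\,(s/s_n)^{\nu_{n+1}}
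=\e_{n+1}(s/s_{n+1})^{\nu_{n+1}} .
\end{align*}
This proves \eqref{E::y} at index $n+1$.

\subsection*{Passing to the limit}
Let $s\leq s_\infty$. Assertion i) holds by construction, and ii) follows
from \eqref{E::u}. By ii) and \eqref{E::q}, Proposition~\ref{P::product}
applies and $|y_n|_{n,s}\to0$. Hence $\alpha_n=g_n(a+b)-a-y_n$ converges
in $E_{\infty,s}$ to $g(a+b)-a$, which therefore lies in $F_{\infty,s}$.
The theorem is proved.\qed

\section{The case of germs}

We now return to the setting of~\cite[Theorem 5.5]{Garay}, whose
hypotheses we write out. Let $E_\bullet$ be a discrete Arnold space. An
element $y$ of $E_n$, that is, of some $(E_n)_t$, has {\em order} $\mu$ if
$|y|_s=O(s^\mu)$ as $s\to0$. A $1$-bounded morphism of $E_n$ is a family
of linear maps $(E_n)_t\to(E_n)_s$, $s<t$, compatible with restrictions,
such that
$$N^1_\sigma(u)=\sup\Big\{\frac{(t-s)|u(y)|_s}{e|y|_t}:\ s<t\leq\sigma,\
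0\neq y\in(E_n)_t\Big\}$$
is finite for small $\sigma$.

We are given $a\in E_0$ and closed subspaces $F_\bullet$, $G_\bullet$ of
$E_\bullet$. The elements of $M_\bullet=F_\bullet\oplus G_\bullet$ have
order $\mu\geq0$. We are also given vector spaces $\alg_n$ of $1$-bounded
morphisms of $E_n$. Each $u\in\alg_n$ satisfies $N^1_s(u)=O(s^2)$,
preserves $G_n$ and maps $a+F_n$ into $G_n$. Garay's first condition, with
exponents $k,d\geq0$, is the following.

\begin{enumerate}[{\rm A)}]
\item For each $\alpha\in F_0$, there are $\tau_0>0$, a tamed sequence
$(p_n)$ and maps $j_n:G_n\to\alg_n$, compatible with restriction of the
radius, with the following property. For $y\in(G_n)_t$ and
$s<t'<t\leq\tau_0$, the remainder $\gamma=y-j_n(y)(a+\alpha)$ and the
morphism $j_n(y)$ satisfy
$$N^1_s(j_n(y))\leq\frac{p_n|y|_t}{(t-s)^k},\qquad
|\gamma|_s\leq\frac{(s/t')^{2^n}}{(t'-s)^d}\,|\gamma|_{t'} .$$
\end{enumerate}

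His condition B) asks that $\alpha\mapsto j$ be a tamed map, with some
exponent $l$. His condition C) is $\mu>2k+l+m+2$, where $m$ is the loss of
the projections on $F_\bullet$ and $G_\bullet$.

\begin{theorem}\label{T::germs}
Assume only {\rm A)}. For any $b=\alpha+y_0$, with $\alpha\in F_0$ and
$y_0\in G_0$, and any $0\leq\beta<\max(2,\mu-k)$, there are $u_n\in\alg_n$
such that:
\begin{enumerate}[{\rm i)}]
\item for any $R>0$ and all small enough $s$, we have
$N^1_s(u_n)\leq s^\beta e^{-R2^n}$ for all $n$;
\item for some $\theta>1$ and all small enough $s$, the products
$e^{-u_n}\cdots e^{-u_0}$ converge in norm to a map
$g:(E_0)_{\theta s}\to(E_\infty)_s$, and $g(a+b)=a+\alpha$.
\end{enumerate}
\end{theorem}

Under C) one may take $\beta=k+l+m+2$, so this contains Garay's theorem.
Its bound $e^{-A^n}$, $A<2$, is improved to $e^{-R2^n}$. That B) can be
dropped is due to the invariance of $G_\bullet$, which keeps the
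$F$-component fixed during the iteration.

\begin{proof}
Put $A=a+\alpha$. We may assume that $p_n\geq1$. Choose
$$\kappa=2k+2,\qquad\nu>\max\big(\beta,4(k+d+1)\big),\qquad
N\in\NM,\ N\geq2\nu+\kappa .$$

{\em The first $N$ steps.} Define $u_n=j_n(y_n)$ and
$A+y_{n+1}=e^{-u_n}(A+y_n)$. We claim that $y_n\in G_n$ has order $n$.
This is clear for $n=0$. If it holds for $n$, then the remainder
$\gamma_n$ has order $2^n\geq n+1$, so $w_n=u_n(A)=y_n-\gamma_n$ has order
$n$. The proof of Proposition~\ref{P::exp} applies to the interval of
radii $[s,2s]$, with $e^2N^1_{2s}(u_n)/s=O(s)$ in place of $N_s(u)$. It
gives $y_{n+1}=\gamma_n+z_n\in G_{n+1}$, with
$$|z_n|_s=O(s)\big(|y_n|_{2s}+|w_n|_{2s}\big)=O(s^{n+1}).$$
The claim follows. Moreover $N^1_s(u_n)$ is both $O(s^2)$ and
$O(s^{\mu-k})$, so i) holds for $n<N$.

{\em The remaining steps.} Let $\tau<1/2$ be small and put
$\lambda(x)=1+1/(1+x)$. Consider the Arnold space over $]0,\tau]$
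$$E'_{x,s}=(E_{N+\lfloor x\rfloor})_{\lambda(x)s},\qquad
|y|'_{x,s}=s^{-\kappa}|y|_{\lambda(x)s}.$$
We take $A$ as base point, $G$ as the subspace $M$, and $0$ as the
subspace $F$. Below, $P_n$ stands for $C(n+2)^Cp_{N+n}$, where $C$ is
large and independent of $n,s,t,\tau$.

Let $y\in G$ be given at level $n$ and radius $t$. Put $u=j_{N+n}(y)$,
$w=u(A)$ and $\gamma=y-w$. Since $|\lambda'|\geq(n+2)^{-2}$ on $[n,n+1]$,
condition A) gives for $s\leq t$
\begin{equation}\label{E::N1}
N^1_{\lambda(n+\frac14)s}(u)\leq P_ns^{\kappa-k}|y|'_{n,s},
\end{equation}
and consequently
$$N_s(u)\leq P_ns^{k+1}|y|'_{n,s},\qquad
|w|'_{n+\half,s}\leq P_ns^{-k-1}|y|'_{n,s}.$$
We apply the bound on the remainder between the radii $\lambda(n+\half)t$
and $\lambda(n+1)s$. This gives
$$|\gamma|'_{n+1,s}\leq P_n\,t^{-k-d-1}(s/t)^{2^{N+n}-\kappa}\,|y|'_{n,t}.$$
Put $\nu_n=2^n\nu$, so that $2^{N+n}-\kappa\geq\nu_{n+1}$. We have shown
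that, for $t\in[\tau^2,\tau]$, the action is
$(P_n^2,c_n,\nu_{n+1})$-solvable at $(n,t)$, with
$c_n=P_n\tau^{-2(k+d+1)}$.

Choose $(q_n)$ as in Corollary~\ref{C::Bruno}. By \eqref{E::logq} and
$\sum n2^{-n-1}=1$, there is $C'$ independent of $\tau$ such that
$$L(1)\leq C'+\frac{2(k+d+1)}{\nu}\log\frac1\tau\leq C'+\frac12\log\frac1\tau .$$
For small $\tau$, we thus have $s_\infty=\tau e^{-L(1)}\geq\tau^2$. As
$y_N$ has order $2\nu+\kappa$, we also have
$|y_N|'_{0,s}\leq(s/\tau)^\nu$ for small $\tau$. So Theorem~\ref{T::KAM}
applies to $y_N$ with $\e=1$. Composing with the first $N$ exponentials,
we get ii) with $\theta=2^{N+1}$. Finally, \eqref{E::N1} and assertion ii)
of Theorem~\ref{T::KAM} give
$$N^1_s(u_{N+n})\leq(s/s_\infty)^{2^n\nu}
\leq s^\beta\big(s^{\nu-\beta}s_\infty^{-\nu}\big)^{2^n}.$$
As $\nu>\beta$, this proves i).
\end{proof}

\section{Optimality}

We now construct an action whose small denominators are as large and as
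frequent as the hypotheses permit. Dyadic sequences like the one below
appear, for another purpose, in P\"oschel's limit-periodic Schr\"odinger
operators~\cite{Poschel}.

Let $p_0\geq1$ and $p_{n+1}\geq3p_n$. For $0<s\leq1$, let $E_s$ be the
Banach algebra of lower triangular matrices $y=(y_{ij})_{i\geq j\geq0}$
such that
$$|y|_s=\sum_{m\geq0}s^m\sup_j|y_{j+m,j}|<+\infty .$$
Put $E_{x,s}=E_s$ for all $x$. Let $M$ consist of the strictly lower
triangular matrices, let $F=0$ and $\alg_{n,t}=\{\ad X:X\in M_t\}$. The
point $a$ is the diagonal matrix with entries
$$a_i=12\sum_{n\geq0}\frac{d_n(i)}{p_n},\qquad\text{where }
i=\sum_{n\geq0}d_n(i)2^n,\ d_n(i)\in\{0,1\}.$$
Let $2^v$ be the largest power of $2$ dividing $i-j\neq0$. The digits of
$i$ and $j$ first differ at rank $v$, and $\sum_{n>v}1/p_n\leq1/(2p_v)$.
Hence
\begin{equation}\label{E::divisors}
6/p_v\leq|a_i-a_j|\leq18/p_v .
\end{equation}

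We say that $b\in M_1$ is {\em normalisable at radius $s$} if there are
finite products $g_l$ of exponentials $e^{\ad X}$, with $X$ strictly lower
triangular, such that $g_l(y)$ converges in $E_s$ for each $y\in E_1$, and
$g_l(a+b)\to a$.

\begin{lemma}\label{L::lower}
Let $\e p_{n_0}\geq18$ and $m=2^{n_0}$. Let $b$ have entries
$b_{j+m,j}=\e$, the others being zero. If $b$ is normalisable at radius
$s$, then
$$\log\frac1s\geq\sum_{n\geq n_0}\frac{\log(\e p_n/18)}{2^{n+1}} .$$
\end{lemma}

\begin{proof}
Each $g_l$ is the conjugation by a lower triangular matrix $Z_l$ with unit
diagonal. Write $g_l(a+b)=a+z_l$, where $z_l$ is strictly lower triangular
and tends to $0$. Then
$$(a_i-a_j)(Z_l)_{ij}=(Z_lb)_{ij}-(z_lZ_l)_{ij}.$$
The right-hand side involves only entries of $Z_l$ closer to the diagonal
than $(i,j)$. By induction on $i-j$, the matrices $Z_l$ converge entrywise
to a matrix $Z$ with unit diagonal and
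$(a_i-a_j)Z_{ij}=\e Z_{i,j+m}$. For $i=2^N$, $N\geq n_0$, this gives
$$Z_{i0}=\prod_{h=0}^{i/m-1}\frac{\e}{a_i-a_{hm}} .$$
For $n_0\leq n<N$, exactly $2^{N-n-1}$ of the integers $i-hm$ are
divisible by $2^n$ and not by $2^{n+1}$. By \eqref{E::divisors}, the
corresponding factors have modulus at least $\e p_n/18$. The one remaining
factor has modulus at least $1$. Thus
$$\frac{\log|Z_{i0}|}{i}\geq\sum_{n=n_0}^{N-1}\frac{\log(\e p_n/18)}{2^{n+1}} .$$
Let $y$ be the matrix whose only non-zero entry is $y_{00}=1$. Then
$g_l(y)=Z_ly$, so $Zy\in E_s$ and $|Z_{i0}|s^i$ is bounded. We conclude by
letting $N$ tend to infinity.
\end{proof}

\begin{theorem}\label{T::optimal}
The action defined above is $(p_n,1,2^{n+1})$-solvable at every $(n,t)$.
For each $\e>0$, there is $b\in M_1$, with $|b|_s\leq\e s$ for all $s$,
which is not normalisable at any radius $s>e^{-\Lambda(\e/18)}$.
\end{theorem}

\begin{proof}
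Given $y\in M_t$, put $X_{ij}=y_{ij}/(a_j-a_i)$ for $0<i-j<2^{n+1}$, and
$X_{ij}=0$ otherwise. By \eqref{E::divisors}, $|X|_s\leq p_n|y|_s/6$, so
$$N_s(\ad X)\leq2e|X|_s\leq p_n|y|_s .$$
The matrix $w=[X,a]$ is the part of $y$ with $i-j<2^{n+1}$. Hence
$|w|_s\leq|y|_s$ and $|y-w|_s\leq(s/t)^{2^{n+1}}|y|_t$. This proves
solvability. For the second assertion, apply Lemma~\ref{L::lower} with the
first index $n_0$ such that $\e p_{n_0}\geq18$.
\end{proof}

Together with Corollary~\ref{C::dyadic}, this places the optimal loss
between $\Lambda(\e/18)$ and $\Lambda(56\e)$.

\begin{corollary}\label{C::necessary}
Let $p_n\geq1$ be any non-decreasing sequence which is not tamed, and let
$\mu\geq1$ be an integer. There are data which satisfy all hypotheses of
Theorem~\ref{T::germs} except tameness, with this sequence and $k=2$,
$d=0$, and for which conclusion {\rm ii)} fails.
\end{corollary}

\begin{proof}
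Carry out the construction with $3^np_n$ in place of $p_n$, and put
$(E_n)_s=E_s$. Let $F=0$, let $G$ consist of the matrices supported in
$i-j\geq\mu$, and let $\alg_n=\ad G$. For $X\in G$, we have
$N^1_s(\ad X)\leq s|X|_s=O(s^2)$. Define $j_n(y)=\ad X$ as above, with the
cutoff $i-j<2^n$. The remainder satisfies A) with $d=0$. For $m=i-j$, we
have $3^v\leq m^2$, so $|X_{ij}|\leq m^2p_n|y_{ij}|$. As
$m^2(s/t)^m\leq(t-s)^{-2}$ for $s<t\leq1$, the first estimate in A) holds
with $k=2$. Now take $\e=18$ and $2^{n_0}\geq\mu$ in
Lemma~\ref{L::lower}. The series diverges, so $b$ is not normalisable at
any radius.
\end{proof}

These statements concern the abstract theorem. In a given problem, finer
information than the norms $p_n$ may be available, and may lead to weaker
conditions (see~\cite{AC}).

\section{Invariant tori}

Let $\theta\in(\RM/2\pi\ZM)^d$ and $J\in\RM^d$ be angle and action
variables. For $f=\sum f_{k,m}e^{ik\cdot\theta}J^m$, put
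$$\|f\|_{\rho,\sigma}=\sum_{k,m}|f_{k,m}|\,\rho^{|m|}e^{\sigma|k|},$$
where $|k|$ and $|m|$ are $\ell^1$-norms. The norm of a vector or a matrix
is the sum of the norms of its entries. For a non-resonant
$\omega\in\RM^d$, put
$$\Psi(K)=\max\Big(1,\max_{0<|k|\leq K}|k\cdot\omega|^{-1}\Big).$$
Let $h(J)=\omega\cdot J+h_2(J)$, where $h_2=O(J^2)$,
$\|h_2\|_{1,0}<+\infty$, and the Hessian $S_0$ of $h_2$ at $0$ is
invertible. We consider perturbations of zero average in $\theta$, the
average being regarded as part of $h$.

\begin{theorem}\label{T::tori}
There is a constant $C$, depending only on $d$, $\|h_2\|_{1,0}$ and
$\|S_0^{-1}\|$, with the following property. Let $f$ have zero average and
$\|f\|_{1,W}\leq\e$. Let $0<\delta\leq1$, and assume that
$$W':=W-\delta-\sum_{K\geq1}
\frac{\log^+\big(C\e\,\delta^{-3}K^{13}\Psi(K)^2\big)}{K(K+1)}>0 .$$
Then there are periodic maps $U,V$, holomorphic in the strip
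$|\mathrm{Im}\,\theta_j|<W'$, such that the curves
$$t\mapsto\big(\theta+t\omega+U(\theta+t\omega),\,V(\theta+t\omega)\big)$$
solve Hamilton's equations for $h+f$. They are real if $h$ and $f$ are.
\end{theorem}

The proof uses Kolmogorov's homological equation. As in Arnold's proof,
the domain of the actions shrinks with the small denominators. As
in~\cite{KAMR,Russmann}, the $\ell^1$-norms provide a cutoff of norm one.
Constants $C$ below depend only on the quantities listed in the theorem.

\subsection*{The Arnold space}
Take $I=[1,\tau]$, $\tau=e^{W-\delta}$, and
$$\rho(x)=\frac1{2(1+x)^3\Psi(1+\lfloor x\rfloor)},\qquad
\sigma(x)=\frac{\delta}{2(1+x)} .$$
Let $\At_{x,s}$ be the Banach algebra defined by the norm
$\|\cdot\|_{\rho(x),\,\sigma(x)+\log s}$. At level $\infty$ it consists of
functions of $\theta$, and restriction means setting $J=0$. We put
$E=M=\At/\CM$ and $a=h$. The subspace $F_{n,s}$ consists of the functions
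$\alpha=O(J^2)$ for which
$$[\alpha]_{n,s}=C_0\sum_{k,m}(1+|k|)^2|\alpha_{k,m}|\,\rho(n)^{|m|-2}
e^{(\sigma(n)+\log s)|k|}$$
is finite. These seminorms do not increase under restriction. The
constant $C_0\geq1$ is fixed below.

\subsection*{The homological equation}
Fix $(n,t)$ and write $K=n+1$, $\Psi=\Psi(K)$, $\rho=\rho(n)$, so that
$2K^3\Psi\rho=1$. Let $T$ be the truncation to $|k|\leq K$, let
$\langle\,\cdot\,\rangle$ be the average and let
$D=\omega\cdot\partial_\theta$. For $[\alpha]_{n,t}\leq1$, write
$$h+\alpha=\omega\cdot J+R,\qquad R=\tfrac12S(\theta)J\cdot J+O(J^3).$$
We choose $C_0$ so large that
$\|\langle S\rangle^{-1}\|\leq2\|S_0^{-1}\|$. At level $n$ and any radius
$s\leq t$, we have
$$|R|\leq C\rho^2,\qquad|S|\leq C,\qquad|(1-T)S|\leq CK^{-2}.$$

Represent $y\in E_{n,t}$ as $y^0(\theta)+y^1(\theta)\cdot J+O(J^2)$, with
$\langle y^0\rangle=0$. Define successively
\begin{align*}
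\chi_0&=D^{-1}Ty^0,&
\xi&=\langle S\rangle^{-1}\langle y^1-S\partial_\theta\chi_0\rangle,\\
\zeta&=\partial_\theta\chi_0+\xi,&
\chi_1&=D^{-1}T(y^1-S\zeta),
\end{align*}
where $D^{-1}$ acts on functions of zero average. Let $u$ be the
derivation
$$u=\{\chi,\cdot\,\}=\partial_\theta\chi\cdot\partial_J
-\partial_J\chi\cdot\partial_\theta,\qquad
\chi=\chi_0+\xi\cdot\theta+\chi_1\cdot J .$$
These derivations form the set $\alg_{n,t}$. Modulo constants,
$$w:=u(h+\alpha)=Ty^0+T(y^1-S\zeta)\cdot J+u(R),$$
and $u(R)=S\zeta\cdot J+O(J^2)$. Hence $y=w+\varphi+\gamma$, with
$\varphi=O(J^2)$ and
$$\gamma=(1-T)\big(y^0+(y^1-S\zeta)\cdot J\big).$$

\subsection*{Estimates for $u$ and $w$}
Let $s\leq t$ and $Y=|y|_{n,s}$. At level $n$ and radius $s$, we have
$|y^0|+\rho|y^1|\leq Y$. It follows that
$$|\partial_\theta\chi_0|\leq K\Psi Y\leq\frac{Y}{K^2\rho},\qquad
|\xi|\leq\frac{CY}{\rho},\qquad
|\chi_1|\leq\frac{C\Psi Y}{\rho}\leq\frac{CY}{K^3\rho^2},$$
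and therefore $|\partial_\theta\chi|\leq CY/\rho$. For
$n\leq x<x'\leq n+1$,
$$\rho(x)-\rho(x')\geq\frac{(x'-x)\rho}{CK},\qquad
\sigma(x)-\sigma(x')\geq\frac{(x'-x)\delta}{CK^2}.$$
The Cauchy inequalities then show that $u:\At_{x,s}\to\At_{x',s}$ has norm
at most $CKY/(\delta\rho^2(x'-x))$. Applying this to $R$ as well, we
obtain
$$N_s(u)\leq\frac{CKY}{\delta\rho^2},\qquad
|w|_{n+\half,s}\leq\frac{CKY}{\delta}.$$
The bound on $N_s(u)$ holds on $\At$ as well as on $E$.

\subsection*{Estimates for $\gamma$ and $\varphi$}
Now take $Y=|y|_{n,t}$. We have
$$|\gamma|_{n,t}\leq Y+\rho|S|\,|\partial_\theta\chi_0|+\rho|(1-T)S|\,|\xi|
\leq(1+CK^{-2})Y .$$
As $\gamma$ contains only harmonics with $|k|\geq K+1$, this gives
$$|\gamma|_{n+1,s}\leq(1+CK^{-2})(s/t)^{K+1}Y .$$
It also gives $|\varphi|_{n+\half,t}\leq CKY/\delta$. The weight
$(1+|k|)^2$ costs a factor $C(K^2/\delta)^2$ between the levels $n+\half$
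and $n+1$, and $\rho(n+\half)\geq\rho/8$. Hence
$$[\varphi]_{n+1,t}\leq CK^5\delta^{-3}\rho^{-2}Y .$$

The action is therefore $(p_n,c_n,\nu_{n+1})$-solvable at every $(n,t)$,
with
$$\nu_n=K,\qquad p_n=C\delta^{-3}K^{11}\Psi(K)^2,\qquad c_n=1+CK^{-2}.$$
The products $\Gamma_n$ are bounded, so \eqref{E::q} holds with
$q_n=C\delta^{-3}K^{13}\Psi(K)^2$. As $f$ has zero average,
$|f|_{0,s}\leq\e s/\tau$. Thus Theorem~\ref{T::KAM} applies to $b=f$, with
$s_\infty=e^{W'}$.

\subsection*{Construction of the torus}
Put $H=h+f$ and $s=s_\infty$. On $\At$, we still have
$N_s(u_n)\leq p_n|y_n|_{n,s}\leq2\eta_n$. So
Proposition~\ref{P::product} defines $g:\At_{0,s}\to\At_{\infty,s}$. By
Leibniz's rule, the maps $g_n$ preserve products and Poisson brackets.
For each $\theta$ in the strip, $\phi\mapsto(g\phi)(\theta)$ is then a
character of the Banach algebra $\At_{0,s}$. The polynomials in
$J_j,e^{\pm i\theta_j}$ being dense, it is the evaluation at a point
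$\Phi(\theta)$, which depends holomorphically on $\theta$. This point
satisfies $|J_j|\leq1/2$, $|\mathrm{Im}\,\theta_j|\leq W-\delta/2$.

Let $\phi$ be one of the functions $J_j$, $e^{\pm i\theta_j}$. Then
$\{\phi,H\}\in\At_{0,s}$, and on $J=0$ we have
$$g_n\{\phi,H\}=\{g_n\phi,h+\alpha_n+y_n\}=D(g_n\phi)+\{g_n\phi,y_n\}.$$
By the Cauchy inequalities, the last term is
$O\big(|y_n|_{n,s}/(\rho(n)\sigma(n))\big)$ in the strip. It tends to zero
because $p_n|y_n|_{n,s}\leq1$. In the limit,
$\{\phi,H\}\circ\Phi=D(\phi\circ\Phi)$, which is Hamilton's equation along
$t\mapsto\Phi(\theta+t\omega)$.

At radius $1$, the estimate $\|g-r\|\leq1/3$ gives
$|e^{-i\theta_j}g(e^{i\theta_j})-1|\leq e^{1/2}/3<1$ for real $\theta$. As
$g(e^{i\theta_j})$ does not vanish in the strip, it equals
$e^{i(\theta_j+U_j)}$ with $U_j$ holomorphic and periodic. We put
$V_j=g(J_j)$. All operations preserve reality, and
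Theorem~\ref{T::tori} is proved.\qed

\begin{corollary}
Let $f$ be a trigonometric polynomial in $\theta$ of degree at most $N$,
with zero average and $\|f\|_{1,0}\leq1$. Assume that
$$B=N\sum_{K\geq N}\frac{\log\Psi(K)}{K(K+1)}<+\infty .$$
Then $h+zf$ has an invariant torus of frequency $\omega$, depending
holomorphically on $z$ in the disc $|z|<ce^{-2B}$. The constant $c>0$
depends only on $N$, $d$, $\|h_2\|_{1,0}$ and $\|S_0^{-1}\|$.
\end{corollary}

\begin{proof}
In Theorem~\ref{T::tori}, take $\delta=1$ and
$\e=1/(CN^{13}\Psi(N)^2)$. The terms with $K\leq N$ vanish. Since
$\sum_{K\geq N}1/(K(K+1))=1/N$, the series has sum
$$L=\frac{2B-2\log\Psi(N)}{N}+C_N,$$
where $C_N$ depends only on $N$. Take $W=L+2$. We have
$\|zf\|_{1,W}\leq|z|e^{NW}$, and this is less than $\e$ for
$|z|<\e e^{-NW}=ce^{-2B}$. In this disc the radii $s_n$ do not depend on
$z$. Each step involves only bounded linear maps, products, the inversion
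of $\langle S\rangle$ and normally convergent series, so $g_n$ is
holomorphic in $z$. The convergence to $g$ is uniform.
\end{proof}

For the standard map, the coefficient $2$ in front of Bruno's sum is known
to be the right one~\cite{BG,Davie}.

\end{document}
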